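\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\Q}{\mathbb Q}
\newcommand{\g}{\mathfrak g}
\newcommand{\p}{\mathfrak p}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\G}{\mathsf G}
\newcommand{\HGC}{\mathrm{HGC}}
\newcommand{\Inv}{\mathrm{Inv}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Curv}{\mathrm{Curv}}
\newcommand{\Embbar}{\overline{\mathrm{Emb}}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cY}{\mathcal Y}
\newcommand{\tA}{\widetilde{\mathcal A}}
\newcommand{\bA}{\overline{\mathcal A}}
\newcommand{\bH}{\overline{\mathcal H}}
\newcommand{\LL}{\mathbb L}
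\newcommand{\one}{\mathbf 1}

\begin{document}
\title{A Madsen--Weiss theorem for the homology of knot spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The rational homotopy of the space of long knots in $\mathbb R^n$ modulo immersions is the homology of a complex of hairy graphs. For odd $n$, inserting two-legged Jacobi diagrams into the hairs gives stabilization maps that raise the loop order. We invert the maps coming from diagrams on which the $\so_N$ weight system is non-zero, and compute the resulting stable homology in all degrees and for all numbers of hairs. It is the tensor product of a polynomial algebra with two generators in each degree $4j$, an exterior algebra with one generator in each degree $4j+1$, and the invariant polynomials on $\so_N$ without constant term.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Embbar(\mathbb R,\mathbb R^n)$ be the space of long knots modulo immersions, and let $\HGC_{1,n}$ be the complex of connected hairy graphs. They are related as follows.

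\begin{thm}[Lambrechts--Turchin--Voli\'c \cite{LTV}, Turchin \cite{T}, Arone--Turchin \cite{AT}]
For $n\ge4$ the rational homology of $\Embbar(\mathbb R,\mathbb R^n)$ is the Hochschild homology of the $n$-Poisson operad. It is the free graded commutative algebra on
\[
\pi_*(\Embbar(\mathbb R,\mathbb R^n))\otimes\Q\cong H(\HGC_{1,n}).
\]
\end{thm}

From now on $n$ is odd. The \emph{degree} of a graph is $d=\sum_v(\mathrm{val}(v)-3)$, summed over the internal vertices. A class of degree $d$ with $k$ hairs and $g$ loops contributes to the homotopy group in dimension $(n-3)(g+k-1)+d$. In degree zero one finds the connected Jacobi diagrams, which are dual to the primitive Vassiliev invariants.

Willwacher \cite{Wi} expressed the Gerstenhaber structure on the homology of knot spaces through hairy graphs, and pointed out that the underlying vector space is unknown. This is still so. There are computations for few loops \cite{CCTW,BW,Ku} and results at the end of the complex opposite to the Jacobi diagrams \cite{NW}. Euler characteristics show that the homology grows faster than exponentially \cite{BZ}, so a complete description is not to be expected.

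The moduli spaces of curves present the same difficulty, and there the stable homology has been computed by Madsen and Weiss \cite{MW}. The purpose of this paper is to prove a theorem of that kind for hairy graphs.

Let $R$ be the commutative algebra of connected Jacobi diagrams with two legs, multiplied by concatenation. Let $2T\in R$ be the one-loop diagram representing the Casimir operator. After inverting $T$, the algebra $R$ agrees with Vogel's algebra $\Lambda$ \cite{V1}. The Lie algebras $\so_N$ with metric $\frac1{2\hbar}\mathrm{tr}(ab)$ define a character
\[
\chi\colon R\to K:=\Q(N,\hbar),\qquad \p:=\ker\chi .
\]
For $\lambda\in R$, let $D_\lambda$ be the operator on $H(\HGC_{1,n})$ that inserts $\lambda$ into a hair, summed over all hairs. These operators commute, and they preserve $k$ and $d$. The \emph{stable homology} $H(\HGC_{1,n})^{\rm st}$ is obtained by inverting all $D_\lambda$ with $\lambda\in TR$ and $\chi(\lambda)\neq0$.

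\begin{thm}\label{thm:main}
For odd $n$ there is an isomorphism of bigraded vector spaces
\[
H(\HGC_{1,n})^{\rm st}\cong K[\kappa_1,\nu_1,\kappa_2,\nu_2,\dots]\otimes_K\Lambda[\theta_0,\theta_1,\dots]\otimes_K K[p_2,p_4,\dots]_+ .
\]
Here $\kappa_j$ and $\nu_j$ have degree $4j$ and no hairs, $\theta_j$ has degree $4j+1$ and one hair, and $p_{2i}$ has degree $0$ and $2i$ hairs. The subscript $+$ means that constants are omitted. On the summand in which the last factor carries $m$ hairs, $D_\lambda$ acts $K$-linearly, as $m\chi(\lambda)$ plus a locally nilpotent operator.
\end{thm}

For example, with two hairs the stable homology has dimension $1,2,5,10,\dots$ over $K$ in degrees $0,4,8,12,\dots$, and it vanishes in all other degrees.

Theorem \ref{thm:main} follows from a statement about the complexes $\G(S)$ of connected graphs with legs labelled by a finite set $S$. Let $\Inv(S)$ be the $K$-vector space of multilinear invariants of skew-symmetric matrices $(a_s)_{s\in S}$ of generic size. A basis is given by the products of traces of words of length at least two, taken up to rotation and reversal. Let $\Theta$ be the graded $K$-vector space with basis $\theta_0,\theta_1,\dots$.

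\begin{thm}\label{thm:labelled}
The local ring $R_\p$ is the field $K$. If $R$ acts on $H(\G(S))$ through a fixed leg $1\in S$, then
\[
H(\G(S))_\p\cong K[\kappa_1,\nu_1,\kappa_2,\nu_2,\dots]\otimes\bigoplus_{1\in S_0\subset S}\Inv(S_0)\otimes\Theta^{\otimes(S\setminus S_0)} .
\]
\end{thm}

The analogy with surfaces is summarized in the following table. For the left column see \cite{Wa}; we do not use it.
\medskip
\begin{center}
\begin{tabular}{c|c}
Non-orientable surfaces & Hairy graphs\\ \hline
genus & loop order\\
adding a crosscap & inserting a two-legged diagram\\
stable classes in degrees $4j$ & the classes $\kappa_j$
\end{tabular}
\end{center}
\medskip

There are two immediate consequences for the unstable homology.

\begin{cor}\label{cor}
Fix the number of hairs $k$ and the degree $d$.
\begin{itemize}
\item If the right-hand side of Theorem \ref{thm:main} is non-zero in bidegree $(k,d)$, then the dimension of $H(\HGC_{1,n})$ in that bidegree grows at least linearly with the loop order.
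\item Otherwise every class of that bidegree is annihilated by a product of stabilization maps. This is the case whenever $k+d$ is odd.
\end{itemize}
\end{cor}

For $d=0$ the last sentence is a stable form of the conjecture that Jacobi diagrams with an odd number of legs vanish, which Kuperberg \cite{Ku} has established through four loops.

The proof has two parts. The first concerns degree zero and belongs to Vogel's theory of the universal Lie algebra \cite{V1,V2,Kn}. We show that modulo $\p$ the localized connected Jacobi diagrams satisfy exactly the relations of the invariants of $\so_N$.

The second part is deformation theory. Following Kontsevich \cite{Ko}, we regard graphs as functions on the space of metric $L_\infty$ structures. We pass to the \'etale extension on which a summand of type $\so_N$ is marked, and compare it with an explicit family by computing a cotangent complex. The classes $\kappa_j$ and $\theta_j$ are detected by deformations along Lie algebra cohomology classes, as in \cite{Ko,P}. The classes $\nu_j$ come from the cyclic homology of $\Q[\mathbb Z]$.

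\subsection*{Structure of the paper}
Section \ref{sec:notation} contains notation and recollections. In section \ref{sec:vogel} we construct a tensor product on connected diagrams, and in section \ref{sec:zero} we identify the resulting category modulo $\p$. The deformation theory is in section \ref{sec:def}. The main theorems are proved in section \ref{sec:proofs}.

\section{Notation and graph complexes}\label{sec:notation}

\subsection{Graph complexes}
The complex $\G(S)$ is spanned over $\Q$ by connected graphs with legs labelled by $S$ and internal vertices of valence at least three. Graphs are oriented as in Kontsevich's complex $\mathrm{GC}_n$ for odd $n$. For $|S|=2$ we include the line without vertices. The differential splits vertices and has degree $-1$. Up to regrading and completion,
\[
\HGC_{1,n}=\bigoplus_{k\ge1}\G(k)_{\mathbb S_k}.
\]
The space $F(S)=H_0(\G(S))$ consists of connected Jacobi diagrams modulo AS and IHX. We recall from \cite{V1} that $F(1)=0$, that $R=F(2)$ is commutative, and that the result of inserting an element of $R$ into a connected Jacobi diagram does not depend on the edge. We put $L=R_\p$.

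\subsection{Jacobi diagrams as tensors}
We write diagrams as invariant tensors of a metric Lie algebra $\g$, with $\sum_e$ denoting contraction along an edge. Thus $\sum_e[e,[e,a]]=2Ta$. Let $s$ be the flip of $\g\otimes\g$, and put
\[
\mu(a\otimes b)=[a,b],\qquad \delta(a)=\sum_e e\otimes[e,a],\qquad
u(a\otimes b)=-\sum_e[e,a]\otimes[e,b]=\sum_e e\otimes[[e,a],b].
\]
Then $\mu\delta=2T$, and the Jacobi identity gives $u(1-s)=\delta\mu$.

Let $u_{ij}$ denote $u$ acting on the legs $i$ and $j$. For $I\subset S$ let $z_I$ be the sum of the $u_{ij}$ over pairs in $I$. It commutes with $u_{ij}$ if $\{i,j\}$ is contained in $I$ or disjoint from $I$. Invariance of diagrams gives
\begin{equation}\label{eq:sum}
\sum_{j\ne i}u_{ij}=2T,\qquad\text{and hence}\qquad z_I-z_{S\setminus I}=(|I|-|S\setminus I|)\,T .
\end{equation}
In particular $u$ commutes with every endomorphism of $\g\otimes\g$ given by diagrams.

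For $\so_N$ we have $\chi(T)=(N-2)\hbar$. The eigenvalues of $u$ on the four simple summands of $\Sym^2\so_N$ are $2\chi(T)$ and
\[
\alpha=-2\hbar,\qquad\beta=4\hbar,\qquad\gamma=(N-4)\hbar .
\]

\begin{lemma}\label{lem:three}
Let $\mathbb S_3$ act on a vector space and permute operators $u_1,u_2,u_3$ with sum $z$. Let $s_1$ be the transposition fixing $1$, and let $P$ be the symmetrizer. Let $v$ be fixed by $s_1$, and let $w_1=(1-P)v,\ w_2,\ w_3$ be the three translates of $(1-P)v$.
\begin{enumerate}
\item We have $Pu_1Pv=\frac13zPv$. Modulo rational combinations of translates of $u_1(w_2-w_3)$, we have $u_iw_j\equiv-\frac12u_iw_i$ for $i\ne j$, and $(1-P)u_1w_1\equiv\frac23zw_1$.
\item Suppose that $u_1(1-s_1)=0$ and that $z$ commutes with $u_1$. Then on vectors fixed by $s_1$,
\begin{equation}\label{eq:P}
u_1P+Pu_1=u_1+zP-\tfrac23z .
\end{equation}
If $u_1$ is diagonalizable there with finitely many eigenvalues, its $a$-eigenspace is annihilated by $(z-3a)(z-\frac32a)\prod_{b\ne a}(z-a-b)$, where $b$ runs through the other eigenvalues.
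\end{enumerate}
\end{lemma}

\begin{proof}
The first formula is clear. The second follows from $w_1+w_2+w_3=0$. It gives
\[
zw_1\equiv u_1w_1-\tfrac12(u_2w_2+u_3w_3)=\tfrac32(1-P)u_1w_1 .
\]
This proves (1), and \eqref{eq:P} follows. Multiply an $a$-eigenvector by $\prod_{b\ne a}(z-a-b)$, and call the result $v$. By \eqref{eq:P}, $Pv$ is again an $a$-eigenvector and $(2a-z)Pv=(a-\frac23z)v$. Now apply $P$ and $1-P$.
\end{proof}

\subsection{Recollection: algebras in Deligne categories}\label{sec:recoll}
For transcendental $m\in K$, Deligne's tensor category $\mathrm{Rep}(O_m)$ over $K$ is semisimple \cite{We,D}. We always include infinite direct sums. If $V$ is the generating object and $M$ is any object, we write $M(S)=\Hom(\one,M\otimes V^{\otimes S})$.

An \emph{algebra} will be a non-negatively graded commutative dg algebra in such a category, with differential of degree $-1$. Since every object is projective, resolutions and cotangent complexes $\LL$ behave as they do for vector spaces. Besides transitivity and flat base change, we use two standard facts; see \cite[sections 7.4--7.5]{Lu} and \cite{TV}.
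\begin{itemize}
\item[(H)] If $H_0(\cA)\to H_0(\cB)$ is onto with kernel $J$, then $H_1(\LL_{\cB/\cA})$ surjects onto $J/J^2$. If $J=0$, then the lowest non-zero homology groups of $\LL_{\cB/\cA}$ and of the cone of $\cA\to\cB$ agree.
\item[(E)] A flat $H_0(\cA)$-algebra $\tA_0$ with zero cotangent complex lifts to an $\cA$-algebra $\tA$ with $H(\tA)=H(\cA)\otimes_{H_0(\cA)}\tA_0$ and $\LL_{\tA/\cA}=0$. For any $\cA$-algebra $\cB$, every map of $H_0(\cA)$-algebras $\tA_0\to H_0(\cB)$ lifts to $\tA\to\cB$.
\end{itemize}
The second is proved along the Postnikov towers, where all obstructions lie in Ext groups of the zero cotangent complex.

\section{Vogel's relation and a product of connected diagrams}\label{sec:vogel}

In this section diagrams have coefficients in $L$, so that $T$ is invertible. Until Proposition \ref{prop:product} they may be disconnected, with disjoint union taken over $L$. Components without legs will not arise.

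\subsection{Diagrams with four and five legs}
Let $\Psi$ be the restriction of $u$ to $\Sym^2\g$. Let $E(a\otimes b)=\langle a,b\rangle\sum_e e\otimes e$, so that $\Psi E=2TE$. Let $X\subset\Lambda^2\g$ be the image of the idempotent $1-u/T$, which is the kernel of $\mu$. Define
\[
\pi\colon\Sym^2\g\otimes\g\to X,\qquad (a\otimes a)\otimes c\mapsto\text{the $X$-component of }[c,a]\otimes a .
\]
Endomorphisms of $\Sym^2\g$ act on the first factor of the source. Note that $\pi E=0$.

\begin{lemma}\label{lem:pi}
Let $A$ be an endomorphism of $\Sym^2\g$ with $\Psi A=\lambda A$ and $\pi A=0$. If $\lambda=2T$, then $A$ is invariant under the action of $\g$ on its two outputs alone. If $(\lambda-2T)(\lambda+T)$ is invertible, then $A=0$.
\end{lemma}

\begin{proof}
View $A$ as a bilinear form in its outputs. Put $h_c=A([a,b],c)$, and let $h_a,h_b$ be its cyclic permutations. The tensor $h_a+h_b$ is antisymmetric in $a,b$, and $\pi A$ is a non-zero multiple of its $X$-component. The two formulas for $u$ give $u_{ab}(h_a+h_b)=\lambda h_c$. So $\pi A=0$ says that $T(h_a+h_b)=\lambda h_c$. Together with its cyclic permutations, this gives $h_a=h_b=h_c$ in the first case, which is the asserted invariance. In the second case it gives $h_c=0$, and then $A=0$ because $\mu\delta=2T$.
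\end{proof}

In particular, for $\so_N$ the map $\pi$ is non-zero on each of the eigenspaces $\alpha,\beta,\gamma$.

Self-adjoint endomorphisms of $\Sym^2\g$ are four-legged tensors fixed by the Klein four-group and by $(12)$. We apply Lemma \ref{lem:three} to the Klein-invariant tensors, with $u_i=u_{1,i+1}$ and $z=2T$. Let $\Curv$ be the space of self-adjoint $A$ with $PA=0$. These are exactly the endomorphisms of the form
\[
\langle A(a\otimes a),b\otimes b\rangle=q(a,b,a,b),
\]
where $q$ has the symmetries of a curvature tensor, and $q$ is determined by $A$. As an endomorphism of $\Lambda^2\g$, the tensor $\frac12q$ commutes with $u$. It is therefore the sum of an endomorphism $x(A)$ of $X$ and a scalar $y(A)\in L$ on the image of $\delta$. The basic examples are
\[
A_0=1-E,\quad x(A_0)=y(A_0)=-1;\qquad\qquad A_1=\Psi,\quad x(A_1)=0,\quad y(A_1)=T .
\]

\begin{lemma}\label{lem:curv}
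There are non-zero rational numbers $c,c'$ such that the following hold for all $A\in\Curv$.
\begin{enumerate}
\item The tensor $\sigma(A)=(\Psi-\frac43T)A+y(A)\Psi$ is totally symmetric, and $A'=(\Psi-\frac23T)\sigma(A)$ lies in $\Curv$.
\item We have $\pi\sigma(A)\pi^*=c\,x(A')$ and $\pi A\pi^*=c'T\,x(A)$.
\item We have $x(A)\,\pi(\Psi+T)=\pi\big(y(A)\Psi-TA\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $w_1=A$, the tensor $w_2-w_3$ is a non-zero multiple of $q$, and $u_1q$ is $y(A)$ times a tree. By Lemma \ref{lem:three}, $(1-P)\Psi A=\frac43TA+c_0\,y(A)\Psi$ for a rational constant $c_0$. Taking $A=A_0$ and using $PE=\frac13(E+2)$ gives $c_0=-1$. The claim about $A'$ is the first formula of that lemma.

(2) For self-adjoint $B$, the operator $\pi B\pi^*$ is a fixed non-zero multiple of the $X$-component of $(u_2-u_3)B$. For $B=\sigma(A)$, this tensor is the difference of two translates of $A'$. For $B=A$, it is $-\frac23T(w_2-w_3)$ plus a multiple of $\delta\mu$, by Lemma \ref{lem:three}.

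(3) Consider the tensors obtained by inserting one bracket into $q$, evaluated on $a,a,c$ and $v\wedge w\in X$. Thus we antisymmetrize in $v,w$ and drop terms containing $[v,w]$. They are spanned by
\[
b_1=q([c,a],a,v,w),\quad b_2=q(a,[v,c],a,w),\quad b_3=q([v,a],c,a,w),\quad b_4=q([v,a],w,a,c).
\]
Invariance of $q$ under $v$ and under $a$ gives $b_2+b_3+b_4=0$ and $b_1=2b_4$. So they are spanned by $b_1$ and $b_2$, which are non-zero multiples of $x(A)\pi$ and $\pi A$.

Let $\bar q(b,c,v,w;a)$ be the signed sum of $q([b,c],a,v,w)$ over the six shuffles of $b,c,v,w$. The Bianchi identity gives
\[
\bar q(a,c,v,w;a)=-b_1+2(b_2+b_3-b_4)=-3b_1 .
\]
Hence $x(A)\pi\Psi$ is obtained from
\[
u_{ab}\bar q=(2T-u_{bc}-u_{bv}-u_{bw})\bar q .
\]
The last three operators act on antisymmetric pairs. So each yields one bracket inserted into the four-legged tensor $\bar q(\delta(c),v,w;a)$. That tensor is the sum of $2Tq(c,a,v,w)$, a multiple of $y(A)$ times a tree, and a multiple of $(u_{13}q)(v,a,c,w)$ antisymmetrized in $v,w$. By (1), the last term is a rational combination of permutations of $Tq$ and of $y(A)$ times trees, since $\sigma(A)$ drops out. Trees are permutations of the curvature tensor of $A_1$. We conclude that
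\[
x(A)\pi\Psi=c_1T\,x(A)\pi+c_2T\,\pi A+c_3\,y(A)\pi\Psi
\]
with rational constants independent of $A$. For $\so_N$ the maps $\pi$ and $\pi\Psi$ are independent. Taking $A=A_0$ gives $c_3=1$ and $c_1=c_2$. Taking $A=A_1$ gives $c_2=-1$.
\end{proof}

\subsection{The cubic relation}
The next relation is essentially the one proposed by Vogel and obtained by Kneissler from an identity among six-legged diagrams \cite{Kn}. We prove it in the form that we need.

\begin{prop}\label{prop:cubic}
There is a monic cubic $f\in L[\Psi]$, with $\chi(f)=(\Psi-\alpha)(\Psi-\beta)(\Psi-\gamma)$, such that $r=f(\Psi)-f(0)E$ satisfies
\[
r\in\Curv,\qquad y(r)=0,\qquad\pi\Psi r=0,\qquad\Psi(\Psi-2T)r=0 .
\]
\end{prop}

\begin{proof}
Put $A_3=A_1'=\Psi(\Psi-\frac13T)(\Psi-\frac23T)$ and $A_5=A_3'$. Write $y_i=y(A_i)$ and $x_3=x(A_3)$. One computes $A_0'=\frac89T^2A_0-\frac43TA_1$. For a parameter $\xi$ let
\[
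r_\xi=A_3+T^{-1}(\xi-y_3)A_1+\xi A_0=:f_\xi(\Psi)-\xi E,\qquad \omega=-f_\xi(-T)=\tfrac{20}9T^3-y_3 .
\]
Then
\[
y(r_\xi)=0,\qquad x(r_\xi)=x_3-\xi,\qquad Ty(r_\xi')=Ty_5-y_3^2-\omega\xi .
\]
Parts (2) and (3) of Lemma \ref{lem:curv} remain true for combinations whose coefficients are endomorphisms of $X$ acting on the left. So we may take $\xi=x_3$. Part (3) gives $\pi r_\xi=0$, hence $\pi\sigma(r_\xi)=0$ and $\pi r'_\xi=0$. Part (2) gives $x(r_\xi')=0$. Part (3), applied to $r_\xi'$, now gives
\begin{equation}\label{eq:x3}
(Ty_5-y_3^2-\omega x_3)\,\pi\Psi=0 .
\end{equation}
For $\so_N$ the module $X$ is simple, so $x_3$ is a scalar there. The equation $\pi r_{x_3}=0$ and Lemma \ref{lem:pi} show that $f_{x_3}$ then has the roots $\alpha,\beta,\gamma$. In particular $\chi(\omega)\ne0$.

Now take $\xi=(Ty_5-y_3^2)/\omega\in L$, and put $r=r_\xi$ and $f=f_\xi$. Then $y(r)=y(r')=0$, and $x(r)\pi\Psi=0$ by \eqref{eq:x3}. This identifies $\chi(f)$. With part (3) it also gives $\pi\Psi r=0$.

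The element $\tilde r=\Psi(\Psi-2T)r=r'-\frac89T^2r$ lies in $\Curv$, with $y(\tilde r)=0$ and $\pi\tilde r=0$. Hence $x(\tilde r)\pi(\Psi+T)\pi^*=0$. By part (2), $\pi(\Psi+T)\pi^*=-c'T^2$. So $x(\tilde r)=0$, and $\tilde r=0$.
\end{proof}

The coefficients of $\chi(f)$ generate $K$. Hence $K$ is the residue field of $L$.

\subsection{The product}
Let $\cF(S)=F(S)_\p$ for $S\ne\emptyset$, and let $\cF(\emptyset)=L$.

\begin{prop}\label{prop:product}
There is a commutative and associative product $*\colon\cF(S)\otimes_L\cF(S')\to\cF(S\sqcup S')$, compatible with the contraction of legs. Contracting a leg of $D$ with a leg of $D'$ in $D*D'$ gives the glued diagram. Thus $\cF$ is a tensor category. In it $f(\Psi)=f(0)E$.
\end{prop}

\begin{proof}
The element $E'=\Psi f(\Psi)/2Tf(0)$ is connected, and $E'-E$ is a unit times $\Psi r$. It has two properties.

First, $\Psi E'=2TE'$ and $\pi E'=0$. By Lemma \ref{lem:pi}, each of its two symmetric pairs of legs is separately invariant. So a pair inserted into an edge slides through trivalent vertices.

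Second, $\Psi r=\sigma(r)+\frac43Tr$ is annihilated by $\mu$ on any two legs, because $y(r)=0$. So inserting the two pairs into two edges at one vertex has no effect. By sliding, the same holds for any two edges of a connected diagram. (Multiplying by $T$ creates vertices where they are needed.)

Define $D*D'$ by inserting one pair of $E'$ into $D$ and the other into $D'$. Closing one pair of $E'$ gives a scalar $\mathsf d\in L$. We define the contraction $\cF(2)\to\cF(\emptyset)$ to be multiplication by $\mathsf d$. The axioms follow from the two properties.

In $\cF$ we have $E=E'$, so $\Psi r=0$. Then $\frac43Tr=(1-P)\Psi r=0$.
\end{proof}

For $\so_N$ the diagram $E'$ evaluates to a multiple of $E$, and the multiple is $1$ by the second property. Hence evaluation respects $*$, and $\chi(\mathsf d)=\binom N2$.

\section{Jacobi diagrams and the invariants of $\so_N$}\label{sec:zero}

The goal of this section is the following result.

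\begin{prop}\label{prop:zero}
Evaluation is an isomorphism $\cF(S)\otimes_LK\to\Inv(S)$ for all $S$. The maximal ideal of $L$ is finitely generated.
\end{prop}

Let $I(S)$ be the kernel of evaluation. It is zero for $|S|\le2$. We first show, by examining eigenvalues, that it is zero for $|S|\le6$. Eigenvalues are written in units of $\hbar$, so that $\alpha=-2$, $\beta=4$ and $T=\gamma+2$, with $\gamma$ transcendental. We call $\alpha,\beta,\gamma$ the \emph{roots}.

\subsection{Primitive modules}
Consider a subspace of $I(S)$ that is stable under the permutations and the operators $u_{ij}$ of $m$ chosen legs. We call it \emph{$m$-primitive} if it is annihilated by $\mu$ and by the metric on any two of these legs. Then $u_{ij}$ is zero on vectors antisymmetric in $i,j$, and $f(u_{ij})$ is zero on symmetric ones.

\begin{lemma}\label{lem:3prim}
On a $3$-primitive space $z_{123}$ is diagonalizable. Its eigenvalues are among the ten distinct numbers $0$, $3a$, $\frac32a$, $a+b$, where $a\ne b$ are roots. Explicitly, these are
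\begin{equation}\label{eq:list}
0,\ -6,\ 12,\ -3,\ 6,\ 2,\ \gamma-2,\ \gamma+4,\ \tfrac32\gamma,\ 3\gamma .
\end{equation}
On a non-zero $3$-primitive space on which $z_{123}$ is $0$, $3a$, $\frac32a$ or $a+b$, the set of eigenvalues of $u_{12}$ is $\{0\}$, $\{a\}$, $\{0,a\}$ or $\{0,a,b\}$, respectively.
\end{lemma}

\begin{proof}
The space is spanned by totally antisymmetric vectors, on which all $u_{ij}$ vanish, and by translates of vectors symmetric in $1,2$. So Lemma \ref{lem:three}(2) gives the first claim, and it bounds the non-zero eigenvalues of $u_{12}$.

If $u_{12}$ is a scalar $a$ on the symmetric vectors, then \eqref{eq:P} forces either $P=1$ and $z_{123}=3a$, or $P=0$ and $z_{123}=\frac32a$. Conversely, $P=1$ forces $u_{12}$ to be a scalar. For $z_{123}\neq0$, the eigenvalue $0$ occurs exactly when $P\ne1$ on the symmetric vectors.
\end{proof}

These eigenvalues appear in Vogel's decomposition of $\g^{\otimes3}$ \cite{V2}. We shall combine them with the identity
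\begin{equation}\label{eq:four}
z_{123}+s_{34}z_{123}s_{34}+u_{34}=z_{1234}+u_{12} .
\end{equation}

\begin{lemma}\label{lem:pairs}
Let $s$ be an involution, and let $Z+sZs+u=c$ be a scalar.
\begin{enumerate}
\item Suppose that $u=\frac a2(1+s)$, and let $t$ be an eigenvalue of $Z$. Then $2t\in\{c,c-a\}$, or $c-\frac a2-t$ is an eigenvalue of $Z$.
\item Suppose that $(Z-z_1)(Z-z_2)=0$, and let $t$ be an eigenvalue of $u$. Then $t\in\{c-2z_1,c-2z_2\}$, or $2(c-z_1-z_2)-t$ is an eigenvalue of $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1) put $Y=Z-\frac c2+\frac a4$, so that $sY+Ys=-\frac a2$. The operator $sY-Ys$ anticommutes with $Y$ and has square $\frac{a^2}4-4Y^2$. In (2) put $Y=c-z_1-z_2-u$. The operator $Z-sZs$ anticommutes with $Y$ and has square $(z_1-z_2)^2-Y^2$.
\end{proof}

\begin{lemma}\label{lem:4prim}
Suppose that $z_{1234}=\gamma+k$ on a non-zero $4$-primitive space, with $k\in\{4,-1,-4\}$. Then $k=-4$, and $-3$ is an eigenvalue of $z_{123}$.
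\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:three}(2) to the Klein-invariant vectors and the translates of $u_{12}+u_{34}$. If there are such vectors, then $\gamma+k$ is $0$, $3m$, $\frac32m$ or $m+m'$, where $m$ and $m'$ are sums of two roots. This requires $k\in\{-6,0,6,12\}$. So there are none.

It follows that $u_{12}$ and $u_{34}$ cannot have two different roots as joint eigenvalues, because such an eigenvector $v$ would give the invariant $v+(13)(24)v\neq0$. Hence on the eigenspace $M_a$ of $u_{12}$ for a root $a$ we have $u_{34}=\frac a2(1+s_{34})$. By \eqref{eq:four}, Lemma \ref{lem:pairs}(1) applies there with $Z=z_{123}$ and $c=\gamma+k+a$.

Suppose that $M_\gamma=0$. Then all eigenvalues of $Z$ are rational, and Lemma \ref{lem:pairs}(1) gives $M_\alpha=M_\beta=0$. This would force $z_{1234}=0$. So $M_\gamma\ne0$.

On $M_\gamma$ an eigenvalue $t$ of $Z$ lies in $\{3\gamma,\frac32\gamma,\gamma-2,\gamma+4\}$. The number $\frac32\gamma+k-t$ does not, and $2t\ne\gamma+k$. So $2t=2\gamma+k$, which means that $k=-4$ and $t=\alpha+\gamma$. By Lemma \ref{lem:3prim}, this eigenvalue also occurs on $M_\alpha$. There its partner is $c-\frac\alpha2-t=-3$.
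\end{proof}

\subsection{Relations with at most six legs}

\begin{lemma}\label{lem:six}
We have $I(m)=0$ for $m\le6$.
\end{lemma}

\begin{proof}
By induction $I(m)$ is $m$-primitive. For $m=3,4,5$, equation \eqref{eq:sum} shows that $z_{123}$ equals $3\gamma+6$, $2\gamma+4$ and $\gamma+2+u_{45}$, respectively. None of these can be in the list \eqref{eq:list}. So $I(m)=0$ for $m\le5$.

\emph{Step 1: on $I(6)$ the eigenvalues of $z_{123}$ lie in $\{0,\gamma+4,\frac32\gamma,3\gamma\}$.}
Here $z_{123}=z_{456}$. Let $M(a,b)$ be the subspace where $u_{12}=a$ and $u_{56}=b$. On it the right-hand side of \eqref{eq:four} is $c=a+b+2T$. If $\rho$ is an eigenvalue of $z_{123}$, then it occurs on $M(a,b)$ for all $a,b$ in the set that Lemma \ref{lem:3prim} attaches to $\rho$.

If $a\ne b$ are roots, then $z_{123}=a+b$ on $M(a,b)$, and so $u_{34}=2T-a-b$. This is a root or zero only for $\{a,b\}=\{\beta,\gamma\}$, where it is $\gamma$. So $\alpha+\beta$ and $\alpha+\gamma$ do not occur. Moreover $(\beta,\gamma,\gamma)$ is, up to order, the only joint eigenvalue of $u_{12},u_{34},u_{56}$ containing two different roots.

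Hence Lemma \ref{lem:pairs}(1) applies to $M(a,a)$ for $a=\alpha$ and $a=\beta$, with $c\in2\gamma+\Q$. It excludes the eigenvalues $3a$ and $\frac32a$.

\emph{Step 2: the eigenvalue $0$ does not occur.}
We pass to seven legs. For $\rho\in\{2,-3,-6\}$, the $\rho$-eigenspace of $z_{567}$ in $I(7)$ is $4$-primitive for the legs $1,2,3,4$, by Step 1. On it $z_{1234}=\gamma+2+\rho$. Lemma \ref{lem:4prim} shows that it is zero for $\rho=2$ and $\rho=-3$. By symmetry $-3$ is not an eigenvalue of $z_{123}$ either, so it is also zero for $\rho=-6$.

Let $M_0\subset I(7)$ be the kernel of $z_{567}$. Applying $\mu$ to two of the legs $1,2,3$ sends $M_0$ to the kernel of $z_{123}$ in $I(6)$, where $u_{12}=0$. It also turns $z_{123}$ into $T+u_{12}$. Hence $(z_{123}-T)M_0$ is $3$-primitive.

Let $M\subset M_0$ be the subspace where $u_{12}=\alpha$. By Lemma \ref{lem:3prim} and the exclusion of $2,-3,-6$, we have
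\[
(z_{123}-T)(z_{123}-\alpha-\gamma)=0\quad\text{on }M .
\]
The right-hand side of \eqref{eq:four} is $T+\alpha=\gamma$ there. By Lemma \ref{lem:pairs}(2), an eigenvalue of $u_{34}$ on $M$ is $-\gamma\pm4$, or else two eigenvalues add up to $-2\gamma$. But $u_{34}$ is diagonalizable with eigenvalues in $\{0,T,2T,\alpha,\beta,\gamma\}$. So $M=0$.

Now let $v\in I(6)$ satisfy $z_{123}v=0$. Its first two legs lie in $X$. Let $e_\alpha$ be the projector onto the $\alpha$-eigenspace of $\Psi$. Then $e_\alpha\pi^*v\in M=0$. For $\so_N$, the operator $\pi e_\alpha\pi^*$ is a non-zero scalar on $X$, by Lemma \ref{lem:pi} and definiteness of the compact form. The same holds for diagrams, because $I(4)=0$. So $v=0$.

\emph{Step 3.}
On $M(0,0)\subset I(6)$ we can now apply Lemma \ref{lem:pairs}(2), with $z_1=\gamma+4$, $z_2=\frac32\gamma$ and $c=2\gamma+4$. An eigenvalue of $u_{34}$ would be $-4$ or $4-\gamma$, or two eigenvalues would add up to $-\gamma$. So $M(0,0)=0$, and $z_{123}=3\gamma$ on $I(6)$. Then all $u_{ij}$ equal $\gamma$. Since $5\gamma\ne2T$, equation \eqref{eq:sum} gives $I(6)=0$.
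\end{proof}

\subsection{Proof of Proposition \ref{prop:zero}}
Evaluation is onto for at most four legs, since $\mathrm{End}(\so_N^{\otimes2})$ is spanned by the joint spectral projectors of $s$ and $u$. So $\cF(4)\otimes K$ contains a totally symmetric element that evaluates to the symmetrized matrix product $\{a,b,c\}$. By a \emph{tree} we now mean a tree built from this product and the bracket.

By the Poincar\'e--Birkhoff--Witt theorem, the skew multilinear elements of a free associative algebra have a basis of iterated triple products. There is one basis element for each unordered family of an odd number of basic Lie monomials. In particular, for matrices,
\[
\{\{a,b,c\},v,w\}-\{\{a,b,v\},c,w\}
\]
is a rational combination of trees with at most one triple product. By Lemma \ref{lem:six} this relation holds for diagrams. With the Jacobi identity and invariance, it reduces every tree to the basis just described. So the span of the trees maps isomorphically onto the span of the single traces.

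It remains to show that contracting two legs $a,b$ of a tree gives a combination of $*$-products of trees. Such products then span $\cF\otimes K$, and evaluation is bijective. By the same basis, every word is a combination of products of at most two skew polynomials. Hence every tree is a combination of trees representing
\[
\mathrm{tr}(a\,v_1\cdots v_i\,b\,w_1\cdots w_j),\qquad i,j\le2,
\]
where the $v$'s and $w$'s are themselves trees. The contraction therefore takes place in a subdiagram with at most six legs. It produces an element with at most four legs, and that is a combination of products of trees.

This argument used only finitely many relations. Lift the triple product and the coefficients of these relations to $L$. The lifted relations hold modulo a finitely generated proper ideal $\mathfrak a\subset L$. Modulo $\mathfrak a$, every two-legged diagram is then a polynomial in the finitely many lifted coefficients. So $L/\mathfrak a$ is Noetherian, and the maximal ideal of $L$ is finitely generated.\qed

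\section{Deformations of an orthogonal summand}\label{sec:def}

Let $\cC_0=\mathrm{Rep}(O_m)$, with generator $V$ and $m=\binom N2+N$. Let $U$ and $V'$ be the generators of two copies of $\mathrm{Rep}(O_N)$. From now on $\g=\Lambda^2U$. Let $\cC$ be the tensor category generated by $\g$ and $V'$. The tensor functor
\[
\Phi\colon\cC_0\to\cC,\qquad V\mapsto\g\oplus V',
\]
has a right adjoint $\Phi_*$. Every simple object of $\cC$ is a summand of an object in the image of $\Phi$. So $\Phi_*$ identifies $\cC$ with the tensor category of modules over $\cO=\Phi_*\one$.

The metric gives $\Lambda V$ a Poisson bracket. A metric $L_\infty$ structure on $V$ is an element $\ell\in\Lambda^{\ge3}V$ satisfying the Maurer--Cartan equation. The universal one is defined over the algebra
\[
\cA=\Sym\Big(\bigoplus_{k\ge3}\Lambda^kV[k-3]\Big),\qquad\partial\ell=-\tfrac12\{\ell,\ell\},
\]
where $[j]$ places an object in degree $j$. By the definition of $\cC_0$, the complex $\cA(S)$ consists of possibly disconnected graphs with legs $S$ \cite{Ko}. Under disjoint union, the collection $\cA(-)$ is the free commutative algebra in symmetric sequences on $\G(-)\otimes K$. We write $\cA_0=H_0(\cA)$. The tensor product of symmetric sequences is $(M\boxtimes M')(S)=\bigoplus_{S_0\subset S}M(S_0)\otimes M'(S\setminus S_0)$.

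\subsection{Marking a component}
The ring $R$ acts on the $\cA_0$-module $\cA_0\otimes V$. Its localization $V_\p$ is a filtered colimit of free modules, and hence is flat. Elements of $\cF$ define maps between positive tensor powers of $V_\p$ by gluing. Write $|$ for the line, so that $E'=|*|$.

Let $\tA_0$ be the image of the idempotent $E'/\mathsf d$ on $V_\p\otimes_{\cA_0}V_\p$. It is a flat $\cA_0$-module. In an element of $\tA_0(S)$, the component containing the two extra legs has the form $|*D$ for a unique $D$ in $\cF$. Thus $\tA_0(-)=\cF\boxtimes\cA_0(-)$, and we call $D$ the marked component.

The diagram $\mathsf d^{-2}\,|*|*|$ makes $\tA_0$ a commutative $\cA_0$-algebra with unit $|$, in which marked components are multiplied by $*$. The element $|*|\in\tA_0\otimes_{\cA_0}\tA_0$ is a separability idempotent. All of these claims are identities in $\cF$, and they follow from Proposition \ref{prop:product}.

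A flat separable algebra has zero cotangent complex. So (E) provides an $\cA$-algebra $\tA$ with $\LL_{\tA/\cA}=0$ and
\begin{equation}\label{eq:HtA}
H(\tA)(-)=\cH\boxtimes H(\cA)(-),\qquad\cH(S)=E'\cdot H(\G(S\sqcup\{a,b\}))_\p .
\end{equation}
Here the tensor product is over $\Q$, and $E'$ and the localization act on the legs $a,b$. The sequence $\cH$ is a subalgebra, and its degree zero part is $\cF$.

The diagrams $|*|$ and $\mathsf d^{-1}\,|*|$ define maps $V_\p\to\tA_0\otimes V\to V_\p$ whose composite is the identity. The opposite composite is an $\tA_0$-linear idempotent. Let $e_s$ denote its action on the leg $s$. Comparing connected parts gives
\begin{equation}\label{eq:e1}
H(\G(S))_\p\cong e_1\cH(S),
\end{equation}
where the left-hand side is localized at the leg $1$.

\subsection{An explicit family}
Let $c$ be the tautological odd element of $\g$. The invariants in $\Lambda\g$ form an exterior algebra $\mathcal P$ on the elements $\tau_j=\mathrm{tr}(c^{4j+3})$, $j\ge0$. We rescale $\tau_0$ to be the structure tensor of $\g$. The $\tau_j$ Poisson commute, since their brackets are multiples of traces of even powers of $c$.

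Let $\mathfrak m$ be the part of $\mathcal P\otimes\Lambda V'$ of total exterior degree at least three, with the summand $K\tau_0$ removed. It is a Lie subalgebra of $\Lambda(\g\oplus V')$ that commutes with $\tau_0$. Let $\cB$ be the algebra in $\cC$ carrying the universal Maurer--Cartan element $\ell_\cB$ of $\mathfrak m$, graded in the same way as $\cA$. Then $\ell\mapsto\tau_0+\ell_\cB$ defines $\Phi\cA\to\cB$, and hence a map
\[
\cA\to\bA:=\Phi_*\cB .
\]
Evaluating the marked component on $\g$ defines $\tA_0\to H_0(\bA)$. By (E) we obtain a map $\tA\to\bA$. Under it $e_s$ becomes the projection of the leg $s$ onto $\g$.

\begin{lemma}\label{lem:model}
As a module over $H(\cA)(-)$,
\[
H(\bA)(-)=\bH\boxtimes_KH(\cA)(-),\qquad\bH(S)=K[\kappa_1,\kappa_2,\dots]\otimes\bigoplus_{S_0\subset S}\Inv(S_0)\otimes\Theta^{\otimes(S\setminus S_0)} .
\]
The map $\tA\to\bA$ sends $\cH$ into $\bH$.
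\end{lemma}

\begin{proof}
Legs in $\g$ contribute $\Inv$. The rest is a complex of graphs with edges in $V'$, whose vertices may be decorated by monomials in the $\tau_j$. Decorated vertices can have any valence, except that the isolated vertex $\tau_0$ is absent.

Consider connected graphs with at least one decoration. In characteristic zero we may number the decorations. Call an internal edge special if it ends in a univalent vertex carrying only the first decoration. Filter by the number of other edges. The associated graded differential pulls the first decoration out along a special edge. This matches the graphs without a special edge bijectively with those having one, with two exceptions. They are the single vertex $\tau_j$ with no leg, which we call $\kappa_j$ for $j\ge1$, and the single vertex $\tau_j$ with one leg, which we call $\theta_j$ for $j\ge0$.

Therefore $H(\bA)(-)$ is the product of $\bH$ with the homology of undecorated graphs. A connected class in $H(\cA)(-)$ maps to its undecorated copy plus an element of $\bH$, because as soon as some edge lies in $\g$, every $V'$-component is decorated. This gives the module structure by triangularity. It also gives the last claim.
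\end{proof}

\subsection{The orthogonal group}
Let $W$ be the generator of a Deligne category with transcendental parameter. Let $\cO(O(W))$ be the algebra generated by the entries of a matrix $g$ with $g^tg=gg^t=1$. By the universal property of the category, it is $\bigoplus_YY\otimes Y^*$, summed over the simple objects. Unlike its finite-dimensional counterpart, it is not smooth. The method of the next proof is that of stable representation homology \cite{BR}.

\begin{lemma}\label{lem:O}
The cotangent complex of $\cO(O(W))$ at the identity is $\Lambda^2W\oplus\bigoplus_{j\ge0}\one[4j+2]$. Restriction to the orthogonal group of a summand is an isomorphism on the terms $\one[4j+2]$.
\end{lemma}

\begin{proof}
Choose a free resolution $\mathcal R\to K[g^{\pm1}]$ of associative dg algebras with anti-involution, where $g^*=g^{-1}$. Let $\mathcal R_W$ be the algebra generated by the matrix entries of the generators of $\mathcal R$, with $*$ acting as transposition. It is quasi-free, and $H_0(\mathcal R_W)=\cO(O(W))$. The indecomposables of $\mathcal R$ have homology $K(g-1)$, on which $*$ acts by $-1$. So the cotangent complex of $\mathcal R_W$ at the identity is $\Lambda^2W$.

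The space $\mathcal R_W(S)$ is spanned by unions of intervals and circles decorated by words. Each interval contributes $\mathcal R$. The circles contribute the symmetric algebra on the $*$-coinvariants of $\mathcal R/(K+[\mathcal R,\mathcal R])$.

By Feigin--Tsygan \cite{FT}, this quotient computes the reduced cyclic homology of $K[g^{\pm1}]$. In positive degrees that is one-dimensional in each degree $2i+1$, and zero otherwise. The involution fixes the class $dg/g$ and anticommutes with the periodicity operator \cite[section 5.2]{Lo}. So it acts by $(-1)^i$.

Hence $H(\mathcal R_W)$ is the exterior algebra over $\cO(O(W))$ on trace classes of degrees $4j+1$. Killing them gives a resolution of $\cO(O(W))$ with the stated cotangent complex. The trace classes are compatible with restriction.
\end{proof}

\subsection{The cotangent complex}

\begin{prop}\label{prop:L}
We have $\LL_{\bA/\tA}\simeq\bA[1]^{\oplus2}\oplus\bigoplus_{j\ge1}\bA[4j+1]$.
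\end{prop}

\begin{proof}
We have $\LL_{\bA/\tA}=\LL_{\bA/\cA}$, and we regard $\bA$-modules as $\cB$-modules in $\cC$. By transitivity, $\LL_{\bA/\cA}$ is the cone of a map $\mathcal K\to\cB\otimes\LL_0$. Here $\mathcal K$ is the kernel of the surjection $\Phi\LL_\cA\otimes_{\Phi\cA}\cB\to\LL_\cB$, and $\LL_0$ is the cotangent complex of $\Phi\cO$ at the counit $\Phi\cO\to\one$. Let
\[
\mathfrak n=X\oplus(\g\otimes V')
\]
be the complement of $\g\oplus\Lambda^2V'$ in $\Lambda^2(\g\oplus V')$.

We first compute $\LL_0$. Decomposing into simple objects $Z$ of $\cC$ gives
\[
\Phi\cO(O(V))=\bigoplus_Z\Phi\Phi_*(Z)\otimes Z^* .
\]
Each $\Phi_*Z$ is a summand of a free $\cO$-module, so this algebra is flat over $\Phi\cO$. Its fibre at the counit is $\bigoplus_ZZ\otimes Z^*$. That is the tensor product of $\cO(O(V'))$ with the even part of $\cO(O(U))$, and $\cO(O(U))$ is an \'etale double cover of its even part. By flat base change and Lemma \ref{lem:O}, $\LL_0$ is the fibre of
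\[
\Lambda^2(\g\oplus V')\oplus\bigoplus_{j\ge0}\one[4j+2]\longrightarrow\g\oplus\Lambda^2V'\oplus\bigoplus_{j\ge0}\one^{\oplus2}[4j+2] .
\]
This map is onto in degree zero. It is injective in positive degrees, by restriction to $O(V')$. So $\LL_0\simeq\mathfrak n\oplus\bigoplus_{j\ge0}\one[4j+1]$.

Next we compute $\mathcal K$. Write $\Lambda\g=\mathcal P\oplus\Lambda'$, where $\Lambda'$ is the sum of the non-trivial simple summands. Then $\mathcal K=\cB\oplus\mathcal K'$. The first summand is dual to $\tau_0$. The second is the part of exterior degree at least three of
\[
C=\cB\otimes\Lambda'\otimes\Lambda V',
\]
where exterior degree $k$ is placed in degree $k-3$ and the differential is transposed to $\{\tau_0+\ell_\cB,-\}$.

After base change to $H_0(\cB)$, the complex $C$ is the tensor product of $\Lambda'$, with its Chevalley--Eilenberg differential, and another complex. The Casimir operator is null-homotopic on $\Lambda'$, and it is invertible there because $N$ is transcendental. Since $C$ is quasi-free and bounded below, it is acyclic.

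So $\mathcal K'$ is the shift of the subcomplex of $C$ of exterior degrees one and two. The differential on that subcomplex is the split surjection $\mu\colon\Lambda^2\g\to\g$, extended by zero on $\g\otimes V'$. Hence $\mathcal K'\simeq\cB\otimes\mathfrak n$, in degree zero.

On $H_0$, the map $\mathcal K'\to\cB\otimes\mathfrak n\subset\cB\otimes\LL_0$ is transposed to the infinitesimal action $\xi\mapsto\{\xi,\ell\}$ of the orthogonal group. Up to sign this is the equivalence just found. So the two copies of $\cB\otimes\mathfrak n$ cancel in the cone. What remains is the cone of a map $\cB\to\bigoplus_{j\ge0}\cB[4j+1]$, which is zero for degree reasons.
\end{proof}

\section{Proof of the main theorems}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:labelled}}
Let $J$ be the kernel of $L\otimes_\Q K\to K$. By Proposition \ref{prop:zero} and Lemma \ref{lem:model}, the map $\tA_0\to H_0(\bA)$ is onto with kernel $J\tA_0$. By (H) and Proposition \ref{prop:L}, the $\cA_0(\emptyset)$-module $J/J^2\otimes_K\cA_0(\emptyset)$ is generated by two elements. On the other hand,
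\[
\dim_KJ/J^2=\dim_K(\Omega_{L/\Q}\otimes_LK)=2+\dim_K\p L/\p^2L .
\]
So $\p L=\p^2L$. This ideal is finitely generated, and Nakayama's lemma gives $L=K$.

Now $J$ is generated by the regular sequence $N\otimes1-1\otimes N$, $\hbar\otimes1-1\otimes\hbar$. Adjoin two generators of degree one to $\tA$ to kill these elements, and call the result $\tA^{(0)}$. By \eqref{eq:HtA},
\[
H(\tA^{(0)})(-)=\cH\boxtimes_KH(\cA)(-).
\]
The map to $\bA$ extends to $\tA^{(0)}$, and it is now an isomorphism on $H_0$. The two generators map to a basis of $J/J^2$, so they account for the summand $\bA[1]^{\oplus2}$ in Proposition \ref{prop:L}.

Applying (H) repeatedly, we obtain algebras $\tA^{(j)}$ whose union is quasi-isomorphic to $\bA$. The algebra $\tA^{(j)}$ arises from $\tA^{(j-1)}$ by adjoining one invariant generator of degree $4j+1$, which kills a cycle $\nu_j$ of degree $4j$.

We remove the unmarked components by putting
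\[
\cY_j=\tA^{(j)}(-)\otimes^{\mathbf L}_{\cA(-)}K
\]
in symmetric sequences. The modules $H(\tA^{(0)})(-)$ and $H(\bA)(-)$ are free over $H(\cA)(-)$. So $H(\cY_0)=\cH$, and $H(\cY_j)=\bH$ in any given degree for large $j$. There are exact sequences
\[
H_{d-4j}(\cY_{j-1})\xrightarrow{\ \nu_j\ }H_d(\cY_{j-1})\to H_d(\cY_j)\to H_{d-4j-1}(\cY_{j-1}) .
\]
The space $\bH(\emptyset)$ is concentrated in even degrees, and $\bH(\{1\})$ in odd degrees. By induction on $d$ and descending induction on $j$, the same holds for every $H(\cY_j)$. So the connecting maps vanish for at most one leg.

Hence all the classes $\kappa_j$, $\nu_j$ and $\theta_j$ lift to $\cH$. After changing the adjoined generators, we may assume that the $\nu_j$ are cycles of $\cY_0$. The algebra $\bH$ is generated by $\Inv$, the $\kappa_j$ and the $\theta_j$, so the lifts give a section of $\cH\to\bH$. Choosing representing cycles gives a map
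\[
K[\nu_1,\nu_2,\dots]\otimes\bH(S)\to\cY_0(S).
\]
It becomes a quasi-isomorphism after killing the $\nu_j$. They have positive degrees, so it is a quasi-isomorphism. Thus
\begin{equation}\label{eq:H}
\cH(S)\cong K[\kappa_1,\nu_1,\kappa_2,\nu_2,\dots]\otimes\bigoplus_{S_0\subset S}\Inv(S_0)\otimes\Theta^{\otimes(S\setminus S_0)} .
\end{equation}
Choose the lifts of the $\theta_j$ in the kernel of $e_1$. Then $e_s$ is the projection onto the summands with $s\in S_0$, and \eqref{eq:e1} finishes the proof.\qed

\subsection{Proof of Theorem \ref{thm:main} and Corollary \ref{cor}}
In \eqref{eq:H}, the ring $R$ acts on a leg in $S_0$ through $\chi$. On any other leg, $T$ acts nilpotently in each degree. Indeed, inserting $T$ into the leg of $\theta_j\in\bH$ gives a connected decorated graph with a loop, which is exact. So on $\cH(\{1\})$ this insertion has its image in the ideal generated by the $\nu_j$.

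Let $M=H(\G(S))$, a module over $R^{\otimes S}$, and let $M_s$ be its localization at the leg $s$. By Theorem \ref{thm:labelled}, $M_s=\bigoplus_{S_0\ni s}M_{S_0}$, where $M_{S_0}$ is the corresponding summand of \eqref{eq:H}. For $\lambda\in TR$, the operator $D_\lambda$ acts on $M_{S_0}$ as $|S_0|\chi(\lambda)$ plus a locally nilpotent operator. Localizing $M_s$ at a second leg $s'$ retains exactly the summands with $s'\in S_0$.

Write $\lambda_s\in R^{\otimes S}$ for $\lambda$ placed at the leg $s$. Suppose that a prime of $R^{\otimes S}$ contains, for every $s$, an element $\lambda^{(s)}_s$ with $\lambda^{(s)}\notin\p$. Then it contains $D_\lambda$ for $\lambda=T\prod_s\lambda^{(s)}$. So once the $D_\lambda$ are inverted, the localizations at the individual legs form a faithfully flat cover. Descent gives
\[
M^{\rm st}=\bigoplus_{\emptyset\ne S_0\subset S}M_{S_0} .
\]
Now take coinvariants under permutations of the legs. The spaces $\Inv(S_0)$ give the polynomials without constant term in $p_{2i}=\mathrm{tr}(a^{2i})$. The odd space $\Theta$ gives an exterior algebra. This proves Theorem \ref{thm:main}.

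For the corollary, choose a homogeneous $\lambda\in TR$ such that $\chi(\lambda)$ and $\chi(T)$ are algebraically independent. Every non-zero rational polynomial in $D_T$ and $D_\lambda$ is invertible on the stable homology. So a homogeneous class with non-zero stable image generates a free $\Q[D_T,D_\lambda]$-module. This gives the first statement. The second is the definition of localization, together with the fact that $k+d$ is even for every generator.\qed

\subsection{Remark: what remains open}
We have not proved a stable range. That is, we do not know in which loop order a given stable class first appears. The theorems say nothing about classes annihilated by stabilization. In particular they do not settle the vanishing of Jacobi diagrams with an odd number of legs. The character of $\mathfrak{sl}_N$ defines a second stabilization, which we have not computed, and we have not treated even $n$.

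\end{document}
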